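# Homogeneous generalized Ricci solitons: algebraicity, solvability, and compact shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, Dwivedi and Jetter proved that left-invariant generalized Ricci solitons on simply connected nilpotent Lie groups are algebraic and have harmonic torsion. We prove this for every homogeneous expanding or steady generalized Ricci soliton, with arbitrary symmetry group and isotropy. We also show that every homogeneous expander is an algebraic soliton on a simply connected completely solvable group. The sign restriction is necessary: we construct compact homogeneous shrinking solitons with non-harmonic torsion.

## 1. Introduction

All tensor norms use full contraction. For an endomorphism $T$ and a covariant tensor $\alpha$, put $\operatorname{sym}T=\frac12(T+T^t)$ and $T\cdot\alpha=\sum\alpha(\dots,T\,\cdot\,,\dots)$. For a three-form $H$, put $H^2(x,y)=\langle\iota_xH,\iota_yH\rangle$.

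A *generalized Ricci soliton* [FLS1] is a connected Riemannian manifold $(M,g)$ with a closed three-form $H$ such that
$$\operatorname{Ric}-\tfrac14H^2=\lambda g+\tfrac12L_Xg,\qquad dd^*H=2\lambda H+L_XH\tag{1}$$
for some $\lambda\in\mathbb R$ and some vector field $X$. It is expanding, steady or shrinking when $\lambda<0$, $\lambda=0$ or $\lambda>0$. It is *homogeneous* if the isometries preserving $H$ act transitively.

We ask when (1) reduces to the algebraic equations
$$\operatorname{Ric}-\tfrac14H^2=\lambda\operatorname{Id}+D,\qquad d^*H=0,\qquad D\cdot H=-2\lambda H,\tag{2}$$
where $D$ is induced by a derivation of a transitive Lie algebra. On a simply connected Lie group, (2) implies (1), with $X$ the generator of the automorphisms $e^{tD}$.

### Previous results

* Cortés, Dwivedi and Jetter [CDJ, Theorem A] proved that (1) implies (2) for left-invariant pairs on simply connected **nilpotent** groups.
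* Chen, Chen and Zhu [CCZ3] proved $d^*H=0$ for solitons on Lie groups with $\lambda\le0$ that are **assumed algebraic**, meaning that $X$ comes from a symmetric derivation. This extends [CCZ1], [CCZ2] and [FLS2, Corollary B]. They also described the expanding algebraic solitons on solvable groups as extensions of generalized nilsolitons.
* Compact homogeneous steady solitons satisfy (2) with $D=0$ [PR, Corollary 2.4].
* For $H=0$, homogeneous Ricci solitons are algebraic by Jablonski [J]. The structure of the expanders is due to Lafuente–Lauret [LL] and Böhm–Lafuente [BL1, BL2].

### New results

A solvable Lie group is *completely solvable* if every $\operatorname{ad}x$ has real spectrum. Nilpotent groups are completely solvable.

**Theorem A.** *Let $(M,g,H)$ be a homogeneous generalized Ricci soliton with $\lambda\le0$. Write $M=G/K$, where $G$ is the identity component of the group of isometries preserving $H$.*

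1. *There is a derivation $D$ of $\mathfrak g$ with $D\mathfrak k=0$ whose induced map on $\mathfrak g/\mathfrak k$ satisfies (2). In particular, $H$ is harmonic. If $\lambda=0$, one can take $D=0$.*
2. *If $\lambda<0$, then $M$ is diffeomorphic to a Euclidean space, and some completely solvable subgroup of $G$ acts simply transitively. The Lie algebra of every such subgroup is $D$-invariant.*

Together with [CCZ3, Theorem B], this reduces the classification of all homogeneous expanders to that of generalized nilsolitons. It also gives a direct extension of [CDJ, Theorem A].

**Corollary B.** *Let $(g,H)$ be left-invariant on a simply connected completely solvable group $S$, with $dH=0$, and let $\lambda\in\mathbb R$. Then (1) holds for some $X$ if and only if (2) holds for some symmetric $D\in\operatorname{Der}(\mathfrak s)$.*

Here "completely solvable" cannot be weakened to "solvable". The flat group $\widetilde E(2)$ with $H=\operatorname{vol}$ is isometric to the soliton on $\mathbb R^3$ with $\lambda=-\frac32$ and $D=\operatorname{Id}$. But $\operatorname{Id}$ is not a derivation of $\mathfrak e(2)$.

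The hypothesis $\lambda\le0$ in Theorem A cannot be dropped either.

**Theorem C.** *For every sufficiently large $m$ there is a compact homogeneous $(M,g,H)$ of dimension $12m+33$ with*
$$\operatorname{Ric}-\tfrac14H^2=4g,\qquad dd^*H=8H,\qquad H\ne0 .$$
*It is a shrinking soliton with $X=0$ and non-harmonic torsion.*

Theorem C contradicts [LY, Theorem 3.3], which asserts that compact gradient shrinkers have $H=0$. The discrepancy comes from a normalization. With $\lambda=\frac12$ and $\zeta=d^*H+\iota_{\nabla f}H$, the proof in [LY] combines
$$\int\big(\tfrac12|\zeta|^2-\tfrac16|H|^2\big)e^{-f}=0\qquad\text{and}\qquad\int|\zeta|^2e^{-f}=\int|H|^2e^{-f}.$$
The first identity holds for full-contraction norms and the second for exterior norms. In full-contraction norms, the right side of the second acquires a factor $\frac13$, and the two identities coincide.

We do not classify homogeneous shrinkers. Our examples have nontrivial isotropy, so they do not decide whether left-invariant examples exist on compact Lie groups.

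### Methods

We use the quadratic Lie algebra $\mathfrak g\oplus\mathfrak g^*$ as in [FLS1, FLS2, CCZ3]. The main step shows that the soliton derivation defines the optimal filtration of this algebra. The filtration is an elementary version of Kempf's optimal one-parameter subgroup [K]. It plays the role of the stratum label in [L, LL, CCZ3].

Apart from textbook Lie theory and curvature formulas, we use one external result, and only in Section 6.

**Theorem E** ([BL2, Theorem A], [BL1], [L], [He, Theorem 4.10]). *A connected homogeneous Einstein manifold of negative scalar curvature is isometric to a simply connected completely solvable Lie group with a left-invariant metric.*

## 2. Reduction to the Lie algebra

Let $M=G/K$ be as in Theorem A, for now with arbitrary $\lambda$. Let $o$ be the base point.

The group $K$ is compact, and the Killing form $B$ of $\mathfrak g$ is negative definite on $\mathfrak k$. Let $\mathfrak p\cong T_oM$ be the $B$-orthogonal complement of $\mathfrak k$. The nilradical satisfies $\mathfrak n\subset\ker B\subset\mathfrak p$. Every derivation preserving $\mathfrak k$ preserves $\mathfrak p$. We regard invariant forms on $M$ as forms on $\mathfrak g$ that vanish when one argument lies in $\mathfrak k$.

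Let $\mu$ be the $\mathfrak p$-component of the bracket on $\mathfrak p$. Define $Z\in\mathfrak p$ by $\langle Z,x\rangle=\operatorname{tr}\operatorname{ad}x$. It is fixed by $\operatorname{Ad}K$. By [Be, 7.38],
$$\operatorname{Ric}=R_\mu-\tfrac12B_{\mathfrak p}-\operatorname{sym}(\operatorname{ad}Z|_{\mathfrak p}),\tag{3}$$
where $B_{\mathfrak p}$ is the operator representing $B|_{\mathfrak p}$ and, for an orthonormal basis $e_i$,
$$\langle R_\mu x,x\rangle=-\tfrac12\sum_i|\mu(x,e_i)|^2+\tfrac14\sum_{i,j}\langle\mu(e_i,e_j),x\rangle^2 .$$
Equivalently, for all $T\in\operatorname{End}\mathfrak p$,
$$4\operatorname{tr}(R_\mu T)=\big\langle T\mu-\mu(T\cdot,\cdot)-\mu(\cdot,T\cdot),\ \mu\big\rangle .\tag{4}$$
Put
$$P=R_\mu-\tfrac12B_{\mathfrak p}-\tfrac14H^2 .$$

For $b\in\Lambda^2\mathfrak p^*$, let $d_\mu b(x,y,z)=-\sum_{\rm cyc}b(\mu(x,y),z)$. This equals $db$ when $b$ is invariant. Define an invariant two-form $\beta$ by
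$$3\langle\beta,b\rangle=\langle H,d_\mu b\rangle\qquad\text{for all }b\in\Lambda^2\mathfrak p^*.$$
For invariant $b$, the invariant vector field $v^i=H^{ijk}b_{jk}$ satisfies
$$\tfrac13\langle db,H\rangle-\langle b,d^*H\rangle=\operatorname{div}v=-\langle Z,v\rangle .$$
Hence
$$d^*H=\beta+\iota_ZH.\tag{5}$$

**Lemma 1.** *There is a derivation $A$ of $\mathfrak g$, generating automorphisms of $G$ that preserve $K$, such that*
$$P=\lambda\operatorname{Id}+\operatorname{sym}(A|_{\mathfrak p}),\qquad A\cdot H=d\beta-2\lambda H.\tag{6}$$

*Proof.* We begin as in [HPW] and [CDJ]. By (1), the tensors $L_Xg$ and $L_XH$ are $G$-invariant. So if a Killing field $Y$ preserves $H$, then $[X,Y]$ preserves both $g$ and $H$. Subtracting such a $Y$ from $X$, we may assume $X(o)=0$.

Along integral curves of $X$ we have $\big|\frac d{dt}|X|^2\big|=|(L_Xg)(X,X)|\le c|X|^2$. Since $M$ is complete, $X$ is complete. Its flow normalizes $G$ and fixes $o$. Conjugation by the flow therefore gives automorphisms of $G$ preserving $K$. Their generator $A_0$ satisfies $\frac12L_Xg=\operatorname{sym}(A_0|_{\mathfrak p})$ and $L_XH=A_0\cdot H$.

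Put $A=A_0+\operatorname{ad}Z$. Both summands lie in the Lie algebra of the group of automorphisms of $G$ preserving $K$. Cartan's formula gives $\operatorname{ad}Z\cdot H=-d\iota_ZH$. Now (6) follows from (1), (3) and (5). ∎

For algebraic solitons on Lie groups, identities like the following appear in [FLS1, CCZ3].

**Lemma 2.** *Let $s=-\frac14|\mu|^2-\frac12\operatorname{tr}B_{\mathfrak p}-\frac1{12}|H|^2$. Then*
$$|P|^2+\tfrac14|\beta|^2=\lambda s,\tag{7}$$
$$\lambda|Z|^2=-|\operatorname{sym}(\operatorname{ad}Z|_{\mathfrak p})|^2-\tfrac14|\iota_ZH|^2.\tag{8}$$

*Proof.* Take traces on $\mathfrak p$. As $A$ is a derivation, $\operatorname{tr}(R_\mu A)=\operatorname{tr}(B_{\mathfrak p}A)=0$. So (6) gives
$$|P|^2-\lambda\operatorname{tr}P=\operatorname{tr}(PA)=-\tfrac1{12}\langle A\cdot H,H\rangle=-\tfrac14|\beta|^2+\tfrac\lambda6|H|^2 .$$
This is (7), because $s=\operatorname{tr}P+\frac16|H|^2$.

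Next, $\langle AZ,Z\rangle=\operatorname{tr}[A,\operatorname{ad}Z]=0$, so $\langle PZ,Z\rangle=\lambda|Z|^2$. Since $Z\perp\mu(\mathfrak p,\mathfrak p)$ and $[Z,\mathfrak k]=0$, the definition of $P$ gives the right side of (8). ∎

Suppose $\lambda\ge0$. By (8), $\operatorname{ad}Z|_{\mathfrak p}$ is skew, so $|Z|^2=\operatorname{tr}\operatorname{ad}Z=0$. Thus $s=\operatorname{scal}-\frac1{12}|H|^2$. If $\lambda>0$, then (7) gives $s\ge0$. If $\lambda=0$, then (7) gives $\operatorname{Ric}=\frac14H^2$ and $d^*H=0$, which is the steady case of Theorem A. In either case,
$$\lambda\ge0\quad\Longrightarrow\quad\operatorname{scal}\ge\tfrac1{12}|H|^2.\tag{9}$$

## 3. The optimal filtration of a quadratic Lie algebra

Let $\mathfrak d$ be a real Lie algebra with an invariant nondegenerate symmetric form $(\cdot,\cdot)$. Put $\chi(u,v,w)=([u,v],w)$.

A basis $u_i$ with real weights $w_i$ defines a filtration $F^a=\operatorname{span}\{u_i:w_i\ge a\}$, and we say that the basis *splits* $F$. Define $F^{>a}$ similarly. The multiset of weights depends only on $F$. Any two filtrations have a common splitting basis, by the Bruhat decomposition.

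Call $F$ *admissible* if

* (a) $(u_i,u_j)\ne0$ implies $w_i+w_j\le2$;
* (b) $\chi(u_i,u_j,u_k)\ne0$ implies $w_i+w_j+w_k\le2$;
* (c) $\sum_i(w_i-1)=0$.

These conditions do not depend on the splitting basis. For example, (a) says that $(F^a,F^b)=0$ when $a+b>2$. The *energy* of $F$ is $e(F)=\sum_i(w_i-1)^2$.

Let $F$ be admissible. By nondegeneracy, some permutation $\pi$ has $(u_i,u_{\pi i})\ne0$ for all $i$. Then (a) and (c) force $w_{\pi i}=2-w_i$, so the weights are symmetric about $1$. Counting dimensions, and then using (b), we get
$$(F^a)^\perp=F^{>2-a},\qquad[F^a,F^b]\subset F^{a+b}.\tag{10}$$

**Lemma 3.** *If admissible filtrations exist, exactly one of them has least energy. Its weights lie in $[0,2]$, and its term $F^{>0}$ is a nilpotent ideal.*

We call this filtration *optimal*.

*Proof.* For a fixed basis, the admissible weight vectors form a closed convex polyhedron. It depends only on which numbers $(u_i,u_j)$ and $\chi(u_i,u_j,u_k)$ vanish. So only finitely many polyhedra occur, and the least energy is attained. Two minimizers have a common splitting basis, and strict convexity of $e$ shows that they agree.

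By uniqueness, the minimizer $F$ is invariant under every $e^{\operatorname{ad}u}$. Hence each $F^a$ is an ideal.

Let $w_i'$ be the point of $[0,2]$ nearest to $w_i$. The map $w\mapsto w'$ is monotone and commutes with $w\mapsto2-w$. So the new weights satisfy (a) and (c).

To check (b), suppose $\chi(u_i,u_j,u_k)\ne0$. If all three weights are nonnegative, none of them increases. Otherwise, say $w_k<0$. The vector $[u_k,u_i]$ lies in the ideal $F^{w_i}$ and pairs nontrivially with $u_j$, so $w_i+w_j\le2$. Thus $w_i'+w_j'+w_k'=w_i'+w_j'\le2$.

So $w'$ is admissible, and minimality gives $w'=w$. Finally, $F^{>0}$ is nilpotent by (10). ∎

## 4. The soliton derivation is normal

From now until the end of the proof of Theorem A, assume $\lambda<0$. Rescale $(g,H)$ so that $\lambda=-1$.

Let $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$, with $(x+\xi,y+\eta)=\xi(y)+\eta(x)$ and
$$[x+\xi,y+\eta]=[x,y]-\eta\circ\operatorname{ad}x+\xi\circ\operatorname{ad}y+H(x,y,\cdot).$$
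Since $dH=0$, this is a quadratic Lie algebra. Its three-form is
$$\chi(x+\xi,y+\eta,z+\zeta)=\xi([y,z])+\eta([z,x])+\zeta([x,y])+H(x,y,z).$$
The ideal $\mathfrak N=\mathfrak n\oplus\mathfrak g^*$ acts on $\mathfrak d$ by nilpotent operators. It contains every nilpotent ideal, as one sees by projecting to $\mathfrak g$.

Write $\mathfrak d=\mathfrak k\oplus E\oplus\mathfrak k^*$, where $E=\mathfrak p\oplus\mathfrak p^*$. Give $E$ the Euclidean product $\langle\cdot,\cdot\rangle=g\oplus g^{-1}$, and let $\chi_E=\chi|_E$. Transposes, symmetry and norms refer to $\langle\cdot,\cdot\rangle$, whereas $\mathfrak{so}(E)$ refers to $(\cdot,\cdot)$.

Identify $\mathfrak p^*$ with $\mathfrak p$, and a two-form $b$ with the map $x\mapsto b(x,\cdot)$. On $E$, set
$$\mathcal R=\begin{pmatrix}P&\frac12\beta\\-\frac12\beta&-P\end{pmatrix},\qquad\mathcal B=\begin{pmatrix}B_{\mathfrak p}&0\\0&0\end{pmatrix}.$$
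Note that $\mathcal B$ vanishes on $\mathfrak N\cap E$. Since $|\chi_E|^2=3|\mu|^2+|H|^2$, identity (7) becomes
$$|\mathcal R|^2=\tfrac16|\chi_E|^2+\operatorname{tr}\mathcal B.\tag{11}$$

The next lemma is a version of [FLS2, Theorem 3.1] that allows isotropy.

**Lemma 4.** *For symmetric $\Psi\in\mathfrak{so}(E)$,*
$$\langle\mathcal R,\Psi\rangle=-\tfrac16\langle\Psi\cdot\chi_E,\chi_E\rangle-\operatorname{tr}(\mathcal B\Psi).$$

*Proof.* Write $\Psi=\begin{pmatrix}\psi&-b\\b&-\psi\end{pmatrix}$, with $\psi$ symmetric and $b$ skew. By (4), the diagonal blocks contribute
$$-12\operatorname{tr}(R_\mu\psi)+3\operatorname{tr}(H^2\psi)=-12\operatorname{tr}(P\psi)-6\operatorname{tr}(B_{\mathfrak p}\psi)$$
to $\langle\Psi\cdot\chi_E,\chi_E\rangle$. The lower left block sends $\chi_E$ to $d_\mu b$, so it contributes $3\langle b,\beta\rangle$. The upper right block is its transpose and contributes the same amount. Finally, $\langle\mathcal R,\Psi\rangle=2\operatorname{tr}(P\psi)-\langle b,\beta\rangle$. ∎

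Define $Q\in\operatorname{End}\mathfrak d$ by
$$Q(x+\xi)=(Ax-x)+\big(\xi-\xi\circ A-\beta(x,\cdot)\big).$$
It is skew for $(\cdot,\cdot)$ and preserves $\mathfrak k$, $E$ and $\mathfrak k^*$. We have
$$\operatorname{sym}(Q|_E)=\mathcal R,\qquad Q\cdot\chi=-\chi .$$
The first identity follows from (6). For the second, the $\Lambda^3\mathfrak g^*$-component of $Q\cdot\chi$ is $A\cdot H-3H-d\beta=-H$. The other components are as claimed because $A$ is a derivation.

Give the generalized $\nu$-eigenspace of $Q$ the weight $1+\operatorname{Re}\nu$. This defines a real filtration $F_Q$. It is admissible because $Q$ is skew for $(\cdot,\cdot)$ and $Q\cdot\chi=-\chi$.

**Proposition 5.** *The filtration $F_Q$ is optimal, $\beta=0$, and $A|_{\mathfrak p}$ is normal.*

*Proof.* On $\mathfrak k$, the operator $A$ is skew for the definite form $B$. So the eigenvalues of $Q$ have real part $-1$ on $\mathfrak k$ and $+1$ on $\mathfrak k^*$. Schur triangularization of $Q|_E$ then gives
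$$e(F_Q)\le2\dim\mathfrak k+|\mathcal R|^2,\tag{12}$$
with equality if and only if $Q|_E$ is normal.

Let $F$ be the optimal filtration. By Lemma 3 and (10),
$$F^{>0}\subset\mathfrak N\subset E\oplus\mathfrak k^*,\qquad\mathfrak k^*\subset\mathfrak N^\perp\subset F^2 .$$
So $F^a=(F^a\cap E)\oplus\mathfrak k^*$ for $0<a\le2$. Thus $F$ is split by a basis of $\mathfrak k$ of weight $0$, a basis of $\mathfrak k^*$ of weight $2$, and a Euclidean orthonormal basis $u_i$ of $E$ with weights $w_i$.

Define $\Psi u_i=(w_i-1)u_i$. The matrix $((u_i,u_j))$ is orthogonal, so
$$\sum_{i,j}(w_i+w_j-2)(u_i,u_j)^2=2\sum_i(w_i-1)=0 .$$
Every term on the left is nonpositive by (a), so every term vanishes. This says that $\Psi\in\mathfrak{so}(E)$.

By (b),
$$\langle\Psi\cdot\chi_E,\chi_E\rangle=\sum_{i,j,k}(w_i+w_j+w_k-3)\chi(u_i,u_j,u_k)^2\le-|\chi_E|^2 .$$
The image of $\Psi+\operatorname{Id}$ lies in $\mathfrak N$, so $\operatorname{tr}(\mathcal B\Psi)=-\operatorname{tr}\mathcal B$. Lemma 4 and (11) now give $\langle\mathcal R,\Psi\rangle\ge|\mathcal R|^2$. Hence $|\Psi|\ge|\mathcal R|$, and
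$$e(F)=2\dim\mathfrak k+|\Psi|^2\ge2\dim\mathfrak k+|\mathcal R|^2\ge e(F_Q).$$

Therefore $F_Q=F$, and equality holds in (12). So $Q|_E$ is normal. It preserves $\mathfrak p^*$, so it also preserves the orthogonal complement $\mathfrak p$. This gives $\beta=0$ and the normality of $A|_{\mathfrak p}$. ∎

For a real endomorphism $T$, let $T_{\rm re}$ and $T_{\rm im}$ act by $\operatorname{Re}\nu$ and $i\operatorname{Im}\nu$ on the generalized $\nu$-eigenspace of $T$. We use three standard facts:

* if $T$ is a derivation, so are $T_{\rm re}$ and $T_{\rm im}$;
* if $T\cdot\alpha=c\alpha$ with $c$ real, then $T_{\rm re}\cdot\alpha=c\alpha$;
* if $T$ is normal, then $T_{\rm re}=\operatorname{sym}T$.

By Proposition 5 and Lemma 3, the derivation $D_1=A_{\rm re}$ satisfies
$$D_1\mathfrak k=0,\qquad D_1|_{\mathfrak p}=P+\operatorname{Id},\qquad D_1\cdot H=2H,\qquad\operatorname{spec}D_1\subset[0,2].\tag{13}$$

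## 5. Proof of Theorem A(1)

It remains to handle the terms involving $Z$ in (3) and (5).

Let $\mathfrak g_a$ be the eigenspaces of $D_1$. Put $\mathfrak u=\mathfrak g_0=\mathfrak k\oplus\mathfrak h$, where $\mathfrak h=\mathfrak u\cap\mathfrak p$. For $y\in\mathfrak u$, let $\theta_y=\operatorname{ad}y|_{\mathfrak n}$. The commutator argument below follows the pattern of [LL]. For solvable algebraic solitons, compare [CCZ3, Theorem B].

**Proposition 6.** *We have $\mathfrak n=\bigoplus_{a>0}\mathfrak g_a$. The algebra $\mathfrak u$ is reductive, and $\iota_yH=0$ for all $y\in\mathfrak u$. For an orthonormal basis $y_i$ of $\mathfrak h$,*
$$\sum_i[\theta_{y_i},\theta_{y_i}^t]=0.\tag{14}$$

*Proof.* The grading $\mathfrak d_a=\mathfrak g_a\oplus(\mathfrak g_{2-a})^*$ splits the optimal filtration. The form $\chi$ vanishes on $\mathfrak d_a\times\mathfrak d_b\times\mathfrak d_c$ unless $a+b+c=2$. Put $\mathfrak m=\bigoplus_{0<a<2}\mathfrak d_a\subset\mathfrak N\cap E$. Up to order, the only nonzero components of $\chi$ have types
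$$(\mathfrak d_0,\mathfrak d_0,\mathfrak d_2),\qquad(\mathfrak d_0,\mathfrak m,\mathfrak m),\qquad(\mathfrak m,\mathfrak m,\mathfrak m).$$

*Step 1: orthogonal complements of $\mathfrak d_0$-submodules of $\mathfrak m$ are submodules.* Let $v_i$ be an orthonormal basis of $\mathfrak d_0\cap E$. Put
$$\Theta_i=\operatorname{ad}v_i|_{\mathfrak m},\qquad C=\sum_i[\Theta_i,\Theta_i^t].$$
Extended by zero, $C$ is a symmetric element of $\mathfrak{so}(E)$.

The operator $\mathcal R$ equals $a-1$ on $\mathfrak d_a\cap E$, so it commutes with each $\Theta_i$. Thus $\langle\mathcal R,C\rangle=0$. Also $\mathcal BC=0$. Put $\omega_i=\chi(v_i,\cdot,\cdot)|_{\mathfrak m}=(\Theta_i\cdot,\cdot)$. We have $\Theta_i\cdot\chi_{\mathfrak m}=0$ and $C\cdot\omega_i=([\Theta_i,C]\cdot,\cdot)$. So Lemma 4 gives
$$0=\langle C\cdot\chi_{\mathfrak m},\chi_{\mathfrak m}\rangle+3\sum_i\langle C\cdot\omega_i,\omega_i\rangle=-\sum_i|\Theta_i^t\cdot\chi_{\mathfrak m}|^2-3|C|^2 .$$
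Hence $C=0$.

If $\Pi$ is the orthogonal projection onto a submodule, then
$$0=\operatorname{tr}(C\Pi)=\sum_i|\Pi\Theta_i(1-\Pi)|^2 .$$
So each $\Theta_i$ preserves the orthogonal complement. The algebra $\mathfrak k$ acts by Euclidean skew operators, so it does too.

*Step 2: $\mathfrak N\cap\mathfrak d_0=0$.* Otherwise the centre $\mathfrak i$ of $\mathfrak N\cap\mathfrak d_0$ is a nonzero abelian ideal of $\mathfrak d_0$. It acts nilpotently on the completely reducible module $\mathfrak m$, so it acts trivially.

Extend a basis of $\mathfrak i$ to a basis of $\mathfrak d_0$, and take the dual basis of $\mathfrak d_2$. Change the weights of the basis vectors of $\mathfrak i$ to $\frac12$, and those of their duals to $\frac32$. Conditions (a) and (c) persist. So does (b), because $[\mathfrak d_0,\mathfrak i]\subset\mathfrak i$ and $[\mathfrak i,\mathfrak i]=[\mathfrak i,\mathfrak m]=0$. The energy decreases, contradicting optimality.

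*Step 3.* Step 2 says that $\mathfrak g_2=0$ and $\mathfrak n\cap\mathfrak g_0=0$. The nilradical is $D_1$-invariant and contains the nilpotent ideal $\bigoplus_{a>0}\mathfrak g_a$, so it equals that ideal. Thus $\mathfrak u\cong\mathfrak g/\mathfrak n$ is reductive, $\mathfrak d_0=\mathfrak u$, and $\mathfrak m=\mathfrak n\oplus\mathfrak n^*$.

Since $\mathfrak g_2=0$, the identity $D_1\cdot H=2H$ gives $H(\mathfrak u,\mathfrak u,\cdot)=0$. The subspace $\mathfrak n^*\subset\mathfrak m$ is a submodule, so $\mathfrak n$ is one by Step 1. This means that $H(\mathfrak u,\mathfrak n,\mathfrak n)=0$. Restricting $C=0$ to $\mathfrak n$ now gives (14). ∎

Since $Z\perp\mathfrak n$, we have $Z\in\mathfrak h$, so $\iota_ZH=0$. Together with (5) and $\beta=0$, this proves
$$d^*H=0.$$

**The global splitting.** Let $U\subset G$ be the connected subgroup with Lie algebra $\mathfrak u$. Let $N$ be the simply connected group with Lie algebra $\mathfrak n$.

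The automorphisms generated by $A$ lift to the covering $U\ltimes N\to G$ and fix its discrete kernel pointwise. Every nonzero orbit of $e^{tA}$ in $\mathfrak n$ is unbounded. So the kernel lies in $U$, and is therefore trivial. The compact invariant subgroup $K$ lies in $U$ for the same reason. Thus
$$G=U\ltimes N,\qquad M\cong N\times U/K .$$

Give $U/K$ the metric $g|_{\mathfrak h}$. Formula (3) holds for any reductive decomposition, and $U$ is unimodular. So the equation $P|_{\mathfrak h}=-\operatorname{Id}$ reads
$$\operatorname{Ric}_{U/K}(y,y)=-|y|^2+|\operatorname{sym}\theta_y|^2\qquad(y\in\mathfrak h).\tag{15}$$

**The centre of $\mathfrak u$.** Let $\mathfrak z$ be this centre, and let $T=\theta_W$ with $W\in\mathfrak z$. Pair (14) with $[T,T^t]$ and use the identity
$$\operatorname{tr}([L,L^t][T,T^t])=|[L,T^t]|^2-|[L,T]|^2 .$$
It follows that $T^t$ commutes with $\theta_{\mathfrak h}$. It also commutes with the skew operators $\theta_{\mathfrak k}$. In particular, $T$ is normal.

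Hence the derivation $S_W=(\operatorname{ad}W)_{\rm re}$ is zero on $\mathfrak u$ and equals $\operatorname{sym}\theta_W$ on $\mathfrak n$. As $\operatorname{ad}W\cdot H=-d\iota_WH=0$, we also have $S_W\cdot H=0$.

**The mean curvature term.** Write $Z=W+Y$, with $W\in\mathfrak z$ and $Y\in[\mathfrak u,\mathfrak u]$. The operator $\operatorname{sym}\theta_W$ commutes with $\theta_{\mathfrak u}$, so it is orthogonal to $\operatorname{sym}\theta_Y$.

On $U/K$, the element $W$ defines an invariant Killing field, and $Z^\flat$ is a closed invariant one-form. Since $U$ is unimodular,
$$2\operatorname{Ric}_{U/K}(W_{\mathfrak h},Z)=\langle d^*dW^\flat,Z^\flat\rangle=\tfrac12\langle dW^\flat,dZ^\flat\rangle=0 .$$
Also $\langle W_{\mathfrak h},Z\rangle=\operatorname{tr}\operatorname{ad}W=\operatorname{tr}\operatorname{ad}Z=|Z|^2$. Polarizing (15) therefore gives $|Z|^2=|\operatorname{sym}\theta_W|^2$. On the other hand, (8) gives
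$$|Z|^2=|\operatorname{sym}(\operatorname{ad}Z|_{\mathfrak h})|^2+|\operatorname{sym}\theta_W|^2+|\operatorname{sym}\theta_Y|^2 .$$
Hence $\operatorname{sym}(\operatorname{ad}Z|_{\mathfrak p})=S_W|_{\mathfrak p}$.

By (3) and (13), the derivation $D=D_1-S_W$ satisfies (2). This proves Theorem A(1). Moreover,
$$D\mathfrak u=0,\qquad D\mathfrak g\subset\mathfrak n.\tag{16}$$

## 6. Proof of Theorem A(2) and Corollary B

**Step 1: an auxiliary Einstein space.** Equations (14) and (15) involve neither $H$ nor the bracket of $\mathfrak n$. We use them to build an Einstein space, in the spirit of the extensions in [HPW, LL].

Let $r=\dim\mathfrak n$ and $\ell(y)=\frac1r\operatorname{tr}\theta_y$, with $\ell=0$ if $r=0$. On the Euclidean space $V=\mathfrak n\oplus\mathbb R^2$, define a representation of $\mathfrak u\oplus\mathbb R$ by
$$\hat\theta_{(y,t)}=\Big[(\theta_y-\ell(y)\operatorname{Id})\oplus\sqrt{r/2}\;\ell(y)\operatorname{diag}(1,-1)\Big]+\frac t{\sqrt{r+2}}\operatorname{Id}_V .$$
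It integrates to $U\times\mathbb R$, because $\operatorname{tr}\theta$ is the differential of $\log\det\operatorname{Ad}|_{\mathfrak n}$. It satisfies (14), and
$$|\operatorname{sym}\hat\theta_{(y,t)}|^2=|\operatorname{sym}\theta_y|^2+t^2 .$$

Regard $V$ as an abelian group, and let $\hat M=((U\times\mathbb R)\ltimes V)/K$, with the orthogonal sum metric on $\mathfrak h\oplus\mathbb R\oplus V$. Its mean curvature vector is $\sqrt{r+2}\,\partial_t$, which acts as the identity on $V$.

By (3), the Ricci operator of $\hat M$ is $-\operatorname{Id}$. On $\mathfrak h\oplus\mathbb R$ this follows from (15), and on $V$ from (14). The mixed terms vanish because $-\operatorname{Id}_V$ induces an isometry.

By Theorem E, $\hat M\cong U/K\times\mathbb R^{r+3}$ is contractible. Hence $U/K$ and $M$ are contractible. It follows that $K$ is a maximal compact subgroup of both $U$ and $G$.

**Step 2: the semisimple part of $U$ has finite centre.** By Theorem E, identify $\hat M$ with a simply connected completely solvable group. A central element of $\operatorname{Iso}(\hat M)_0$ commutes with left translations, so it is right translation by some $\exp v$. Then $e^{\operatorname{ad}v}$ is orthogonal while $\operatorname{ad}v$ has real spectrum, so $\operatorname{ad}v=0$. Formula (3) gives $\operatorname{Ric}(v,v)\ge0$, so $v=0$.

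Thus $\operatorname{Iso}(\hat M)_0$ has a faithful adjoint representation. The group $U$ acts effectively on $\hat M$, because $K$ acts faithfully on $\mathfrak h\oplus\mathfrak n$. So the semisimple part of $U$ is linear, and has finite centre.

The compact factor in its Iwasawa decomposition is therefore a compact group, and can be conjugated into $K$. We obtain an Iwasawa decomposition $[\mathfrak u,\mathfrak u]=\mathfrak k'\oplus\mathfrak a'\oplus\mathfrak n'$ with $\mathfrak k'\subset\mathfrak k$.

**Step 3: a simply transitive subgroup.** For $W\in\mathfrak z$, the derivation $\operatorname{ad}W-S_W$ vanishes on $\mathfrak u$, is skew on $\mathfrak n$, and annihilates $H$. It generates automorphisms of $U\ltimes N$ fixing $K$. These induce isometries of $M$ that fix $o$ and preserve $H$.

By the definition of $G$, this derivation equals $\operatorname{ad}W'$ for some $W'\in\mathfrak k$, and necessarily $W'\in\mathfrak z$. Hence
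$$\mathfrak z=\mathfrak z'+(\mathfrak z\cap\mathfrak k),\qquad\text{where }\mathfrak z'=\{W\in\mathfrak z:\theta_W\text{ is symmetric}\}.$$

The solvable subalgebra $\mathfrak s_0=\mathfrak z'\oplus\mathfrak a'\oplus\mathfrak n'\oplus\mathfrak n$ thus satisfies $\mathfrak s_0+\mathfrak k=\mathfrak g$. Its weights on $\mathfrak g^{\mathbb C}$, given by Lie's theorem, are real on each summand and hence real. So $\mathfrak s_0$ is completely solvable. Also $B\ge0$ on $\mathfrak s_0$, which gives $\mathfrak s_0\cap\mathfrak k=0$.

The corresponding subgroup has an open orbit, so it acts transitively and covers $M$. As $M$ is simply connected, the action is simply transitive, and $M$ is diffeomorphic to a Euclidean space.

**Step 4: every such subgroup is $D$-invariant.** Let $S\subset G$ be completely solvable and simply transitive, and let $y\in\mathfrak s$. We claim that $\operatorname{ad}_{\mathfrak g}y$ has real spectrum.

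The derivation $(\operatorname{ad}y)_{\rm im}$ vanishes on $\mathfrak s$ and on the centre of $\mathfrak g$. The closure of the group it generates is a torus $\mathcal T$ of automorphisms of the universal cover $\tilde G$. For central $z\in\tilde G$, the map $\varphi\mapsto\varphi(z)z^{-1}$ is a homomorphism from $\mathcal T$ to the identity component of the centre. That component is a vector group, so the homomorphism is trivial. Hence $\mathcal T$ acts on $G$, fixing $S$ pointwise.

A maximal compact subgroup of $G\rtimes\mathcal T$ containing $\mathcal T$ meets $G$ in a $\mathcal T$-invariant maximal compact subgroup. By Step 1, this is the stabilizer of some $p\in M$. Each $\varphi\in\mathcal T$ therefore induces a map $ap\mapsto\varphi(a)p$ of $M$. This map is the identity, since $Sp=M$. As $G$ acts effectively, $\varphi$ is the identity. This proves the claim.

The solvable algebra $\mathfrak s+\mathfrak n$ now has real weights on $\mathfrak g^{\mathbb C}$, so it meets $\mathfrak k$ trivially. Since $\dim\mathfrak s=\dim M$, we get $\mathfrak n\subset\mathfrak s$. By (16), $D\mathfrak s\subset\mathfrak s$. This completes the proof of Theorem A. ∎

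*Proof of Corollary B.* We have noted that (2) implies (1). Assume (1). If $\lambda<0$, apply Theorem A and restrict $D$ to $\mathfrak s\cong\mathfrak g/\mathfrak k$.

Suppose $\lambda\ge0$. The Killing form of $\mathfrak s$ is nonnegative, so (3), applied to $S$, gives $\operatorname{scal}\le-\frac14|[\cdot,\cdot]_{\mathfrak s}|^2$. By (9), $\mathfrak s$ is abelian and $H=0$. Take $D=-\lambda\operatorname{Id}$. ∎

## 7. Proof of Theorem C

We first solve a perturbed soliton equation on a flag manifold. We then absorb the perturbation by passing to a circle bundle.

### 7.1. Equations on a flag manifold

Let $n_1=\dots=n_6=1$, $n_7=m$, and
$$\mathbb F=U(m+6)/\big(U(n_1)\times\dots\times U(n_7)\big),\qquad\dim\mathbb F=12m+30 .$$
Its tangent space is the sum of the off-diagonal blocks $\mathfrak p_{ij}$, $i<j$, of dimension $2n_in_j$. These are inequivalent irreducible modules of complex type. So there are no nonzero invariant one-forms. Invariant symmetric tensors and invariant two-forms have the form
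$$g(\xi,\eta)=\sum_{i<j}x_{ij}\operatorname{Re}\operatorname{tr}(\xi_{ij}^*\eta_{ij}),\qquad b(\xi,\eta)=\sum_{i<j}b_{ij}\operatorname{Im}\operatorname{tr}(\xi_{ij}^*\eta_{ij}).$$
We describe such tensors by their coefficients, with $x_{ji}=x_{ij}$ and $b_{ji}=-b_{ij}$.

Let $H=db$ and $h_{ijl}=b_{ij}+b_{jl}+b_{li}$. The only nonzero components of $H$ are
$$H(\xi,\eta,\zeta)=h_{ijl}\operatorname{Im}\operatorname{tr}(\xi_{ij}\eta_{jl}\zeta_{li}),\qquad\xi\in\mathfrak p_{ij},\ \eta\in\mathfrak p_{jl},\ \zeta\in\mathfrak p_{li}.$$
Take bases that are orthonormal for $x\equiv1$. On each such triple of modules, the squared components of $\operatorname{Im}\operatorname{tr}(\xi_{ij}\eta_{jl}\zeta_{li})$ sum to $4n_in_jn_l$, and so do the squared structure constants. The Killing form has coefficients $-4(m+6)$.

Using (3) and $3\langle d^*H,b'\rangle=\langle H,db'\rangle$ for invariant $b'$, we obtain, with sums over $l\ne i,j$,
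$$\operatorname{Ric}_{ij}=2(n_i+n_j)+\sum_ln_l\frac{x_{ij}^2-(x_{il}-x_{jl})^2}{x_{il}x_{jl}},$$
$$\tfrac14(H^2)_{ij}=\sum_ln_l\frac{h_{ijl}^2}{x_{il}x_{jl}},\qquad(d^*H)_{ij}=4\sum_ln_l\frac{x_{ij}h_{ijl}}{x_{il}x_{jl}}.$$

Put $a_i=i-\frac72$ for $i\le6$, and $a_7=0$. Let $\Omega$ be the closed two-form with coefficients $a_j-a_i$, and let $\Omega^2(\xi,\eta)=\langle\iota_\xi\Omega,\iota_\eta\Omega\rangle$. We will solve
$$\operatorname{Ric}-\tfrac14H^2-\tau\Omega^2=4g,\qquad d^*H=8b\tag{17}$$
with small $\tau>0$. In coefficients, these equations are
$$2(n_i+n_j)+\sum_ln_l\frac{x_{ij}^2-(x_{il}-x_{jl})^2-h_{ijl}^2}{x_{il}x_{jl}}-\tau\frac{(a_i-a_j)^2}{x_{ij}}=4x_{ij},\tag{18}$$
$$\sum_ln_l\frac{x_{ij}h_{ijl}}{x_{il}x_{jl}}=2b_{ij}.\tag{19}$$

### 7.2. Two linear operators

In this subsection all indices lie in $\{1,\dots,6\}$, and $\rho_{ij}=|i-j|$. "Even" and "odd" refer to the reflection $i\mapsto7-i$.

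Define a symmetric operator on $\mathbb R^6$ by
$$(\mathcal Av)_i=\sum_{j\ne i}\frac{v_i-v_j}{\rho_{ij}} .$$
It kills constants. For $v_i=i^k$ with $1\le k\le5$,
$$(\mathcal Av)_i=\sum_{p=0}^{k-1}i^{k-1-p}\sum_j\operatorname{sgn}(i-j)\,j^p .$$
This is a polynomial in $i$ of degree $k$, with leading coefficient $2(1+\frac12+\dots+\frac1k)$. So $\mathcal A$ has distinct eigenvalues. Since $\mathcal Aa=2a$, the kernel of $\mathcal A-2$ is spanned by the odd vector $a$.

Next, let $Y$ be a function on unordered pairs, and put $\bar Y_{ij}=\operatorname{sgn}(j-i)Y_{ij}$. For $i<j$, define
$$(\mathcal LY)_{ij}=\sum_{l\ne i,j}\frac{\rho_{ij}}{\rho_{il}\rho_{jl}}\big(\bar Y_{ij}+\bar Y_{jl}+\bar Y_{li}\big).$$
The operator $\mathcal L$ preserves even functions, and $\mathcal L\rho=0$. Write $\rho^2$ for the function $\rho_{ij}^2$.

**Lemma 7.** *The operator $\mathcal L-2$ is invertible on even functions. The even solution of $(\mathcal L-2)\psi=\rho^2$ satisfies*
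$$\gamma:=\sum_{i<j}\psi_{ij}=\frac{4507073}{1962590}>0 .$$

*Proof.* Write $\psi_{ij}=\rho_{ij}\eta_{ij}$. For $i<j$, the equation becomes
$$\sum_{l\ne i,j}\frac{(j-i)\eta_{ij}+(l-j)\eta_{jl}+(i-l)\eta_{il}}{|i-l|\,|j-l|}-2\eta_{ij}=j-i .$$
Use the orbit representatives $12,23,34,13,24,14,25,15,16$. Their orbits have sizes $2,2,1,2,2,2,1,2,1$. The system is $\mathsf T\eta=(1,1,1,2,2,3,3,4,5)^t$, where
$$60\,\mathsf T=\begin{pmatrix}
-72&30&0&-60&20&-30&15&-8&-15\\
30&-45&30&-60&-40&15&-30&-20&0\\
0&60&-40&40&-120&-60&0&0&0\\
-60&-60&20&63&15&-48&0&-30&-20\\
20&-40&-60&15&95&-60&-60&-30&0\\
-30&15&-30&-48&-60&123&0&-60&-30\\
30&-60&0&0&-120&0&150&-120&0\\
-8&-20&0&-30&-30&-60&-60&148&-60\\
-30&0&0&-40&0&-60&0&-120&130
\end{pmatrix}.$$
Exact Gaussian elimination gives $\det\mathsf T=-196259/324\ne0$. Substitution confirms the solution
$$\begin{aligned}1962590\,\eta=(&-6193525,\,-8482873,\,-9201861,\,-2227116,\,-3336076,\\&\ 876519,\ 375003,\ 3554000,\ 6099675)^t .\end{aligned}$$
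Finally, $\gamma=(2,2,1,4,4,6,3,8,5)\,\eta$, which has the stated value. ∎

### 7.3. Solving (17) for large $m$

Treat $m=2/\varepsilon-6$ as a real parameter, and let $t\in[1,2]$. For indices at most $6$, with $i<j$, substitute
$$x_{ij}=\rho_{ij}+\varepsilon X_{ij},\qquad b_{ij}=\varepsilon Y_{ij},$$
$$x_{i7}=\varepsilon^{-1}+\varepsilon V_i,\qquad b_{i7}=ta_i+\varepsilon W_i,\qquad\tau=\varepsilon\kappa .$$
We take $X,Y,V$ even, and $W$ odd and orthogonal to $a$. Together with $\kappa$, this gives $9+9+3+2+1=24$ unknowns.

Equations (18)–(19) are invariant under the reflection, fixing the index $7$, combined with $b\mapsto-b$. So they reduce to $9+9+3+3=24$ equations. To expand them in $\varepsilon$, we use three observations.

First, for $i<j\le6$,
$$\frac m{x_{i7}x_{j7}}=2\varepsilon+O(\varepsilon^2),\qquad h_{ij7}=t\rho_{ij}+O(\varepsilon).$$

Second, for $i<j\le6$ and $l\le6$,
$$\frac{x_{ij}^2-(x_{il}-x_{jl})^2}{x_{il}x_{jl}}=4\cdot\mathbf 1_{i<l<j}+\frac{2\varepsilon\rho_{ij}}{\rho_{il}\rho_{jl}}\big(\bar X_{ij}+\bar X_{jl}+\bar X_{li}\big)+O(\varepsilon^2).$$
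To see this, subtract the constant term and factor the numerator as a difference of squares.

Third, put $\delta_{ij}=\varepsilon(V_i-V_j)$. Equation (18) for the pair $(i,7)$ is then exactly
$$\sum_{j\le6,\ j\ne i}\left(\frac{2\delta_{ij}}{x_{ij}}+\frac{\delta_{ij}^2-x_{ij}^2-h_{ij7}^2}{x_{ij}x_{j7}}\right)-\frac{\tau a_i^2}{x_{i7}}=4\varepsilon V_i .$$

All the equations therefore extend smoothly to $\varepsilon=0$ and hold identically there. For (19) at $(i,7)$, this uses $\mathcal Aa=2a$ and $x_{i7}/x_{j7}=1+O(\varepsilon^2)$. Dividing by $\varepsilon$ gives a smooth system, which at $\varepsilon=0$ reads
$$\begin{aligned}
(\mathcal L-2)X&=(t^2-1)\rho^2+\tfrac\kappa2\rho,\\
(\mathcal L-2)Y&=-2t\rho^2,\\
((\mathcal A-2)V)_i&=\tfrac{1+t^2}2\sum_{j\ne i}\rho_{ij},\\
((\mathcal A-2)W)_i&=\sum_{j\ne i}\frac{tX_{ij}-Y_{ij}}{i-j}.
\end{aligned}$$

By Lemma 7, the first two equations give
$$X=(t^2-1)\psi-\tfrac\kappa4\rho,\qquad Y=-2t\psi .$$
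The third has a unique even solution. The fourth has a solution $W\perp a$, necessarily unique, exactly when its right side is orthogonal to $a$. Since $\sum_{i<j}\rho_{ij}=35$, this condition is
$$0=\sum_{i<j}(tX_{ij}-Y_{ij})=t\Big((1+t^2)\gamma-\tfrac{35}4\kappa\Big).$$

So the limiting system is affine in the unknowns and has exactly one solution. In this solution,
$$\kappa=\kappa_0(t):=\tfrac4{35}\gamma\,(1+t^2)>0 .$$
The implicit function theorem and compactness of $[1,2]$ give solutions for all small $\varepsilon$, depending smoothly on $(\varepsilon,t)$.

For each large integer $m$ we thus have a continuous family of solutions of (17), indexed by $t\in[1,2]$. They satisfy $x_{ij}>0$ and $\tau=\varepsilon\kappa_0(t)+O(\varepsilon^2)>0$. Also $H\ne0$, because $h_{127}=t+O(\varepsilon)$. Finally,
$$|\Omega|^2=\sum_{i<j\le7}\frac{2n_in_j(a_i-a_j)^2}{x_{ij}^2}$$
stays bounded as $m\to\infty$.

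### 7.4. The circle bundle

Let $g_{S^2}$ and $\sigma$ be the metric and area form of the unit sphere. Up to sign, $4\Omega$ is the curvature of the homogeneous circle bundle over $\mathbb F$ given by the character $\prod_{i\le6}z_i^{2a_i}$.

Hence, for every integer $q$, there is a homogeneous circle bundle $\pi:M\to\mathbb F\times S^2$ with an invariant connection form $4\vartheta$ such that
$$d\vartheta=\pi^*\Phi,\qquad\Phi=\Omega+q\sigma .$$
For $c>0$, put
$$\hat g=g+c^{-1}g_{S^2}+2\tau\,\vartheta^2,\qquad\hat H=\pi^*H .$$
Both tensors are invariant under the transitive group $U(m+6)\times SU(2)\times U(1)$.

The forms $d^*\Omega$ and $\Omega\lrcorner H$ are invariant one-forms on $\mathbb F$, so they vanish. Thus $d^*\Phi=0$ and $\Phi\lrcorner H=0$. We now apply the standard formulas for circle bundles [Be, Chapter 9].

* The Ricci tensor of $\hat g$ is $\operatorname{Ric}_{\rm base}-\tau\Phi^2$ on horizontal vectors and $\frac\tau2|\Phi|^2$ on the unit vertical vector. Its mixed part is proportional to $d^*\Phi$, so it vanishes.
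* We have $\hat H^2=\pi^*H^2$.
* The difference $d^*\hat H-\pi^*d^*H$ is proportional to $\vartheta\wedge\pi^*(\Phi\lrcorner H)$, so it vanishes.

By (17), $dd^*\hat H=8\hat H$. Moreover, $\operatorname{Ric}_{\hat g}-\frac14\hat H^2=4\hat g$ holds provided that
$$c-\tau q^2c^2=4,\qquad\nu+\tau q^2c^2=4,\qquad\text{where }\nu=\tfrac\tau2|\Omega|^2=O(\varepsilon).$$
These two equations are solved by
$$c=8-\nu,\qquad q=q(\varepsilon,t)=\frac{\sqrt{4-\nu}}{\sqrt\tau\,(8-\nu)} .$$

It remains to make $q$ an integer. As $\varepsilon\to0$,
$$\sqrt\varepsilon\,q(\varepsilon,t)\longrightarrow\frac1{4\sqrt{\kappa_0(t)}} .$$
Since $\kappa_0(1)<\kappa_0(2)$, the difference $q(\varepsilon,1)-q(\varepsilon,2)$ tends to infinity. By continuity, for each large $m$ some $t\in[1,2]$ makes $q$ an integer. The resulting $(M,\hat g,\hat H)$ has dimension $12m+33$ and proves Theorem C. ∎
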